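\documentclass[12pt,letterpaper]{amsart}
\usepackage{amsmath,amsthm,amssymb}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{proposition}{Proposition}
\theoremstyle{remark}
\newtheorem*{rem}{Remark}

\DeclareMathOperator{\Det}{DET}
\DeclareMathOperator{\sgn}{sgn}
\newcommand{\bfR}{\mathbf{R}}

\begin{document}

\title[Local correlations of Jacobi ensembles]
{A short proof of the local correlation laws\\ for Jacobi ensembles}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of Due\~nez's theorem on the local correlations
of the orthogonal, unitary and symplectic Jacobi ensembles, in the bulk
and at the hard edges, for all parameters $a,b>-1$. The orthogonal and
symplectic kernels are read off from two properties: they reproduce a
space of Jacobi functions, and their derivative vanishes on the
diagonal. Their limits follow from a power series and one differential
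inequality. Neither skew-orthogonal polynomials nor the asymptotic
formulas of Darboux and Hilb are needed, and the number of levels may
have either parity.
\end{abstract}

\maketitle

\section{Introduction}

On the scale of their mean spacing, the eigenvalues of the classical
random matrix ensembles are governed by Sine kernels inside the
spectrum and by Bessel kernels at a hard edge. Due\~nez~\cite{Du}
attached a matrix ensemble to each infinite family of compact symmetric
spaces of type~I. Apart from Dyson's COE and CSE, all of them are
Jacobi ensembles: their $R$ levels have joint density proportional to
\begin{equation}\label{eq:jacobi}
  \prod_{j<k}|x_j-x_k|^\beta\prod_{j=1}^R w(x_j),
  \qquad w(x)=(1-x)^a(1+x)^b,
\end{equation}
on $(-1,1)^R$, with $\beta\in\{1,2,4\}$ and $a,b>-1$. His main
result~\cite[Theorem~4]{Du} determines the local correlations
of~\eqref{eq:jacobi} as $R\to\infty$. It extends work of Nagao and
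Wadati~\cite{NW} and of Nagao and Forrester~\cite{NF} to the whole
range of parameters, as the symmetric spaces require.

For $\beta=1,4$ the usual route (see also~\cite[Chapters 6, 7]{Fo}) has
three stages. One constructs skew-orthogonal polynomials, sums them by
the formulas of Adler, Forrester, Nagao and van Moerbeke~\cite{AFNM},
and inserts the asymptotics of the Jacobi polynomials. In~\cite{Du} the
last stage uses Darboux's formula and two versions of Hilb's, with
their error terms, and further asymptotic lemmas when $\beta=4$ and
$a\le0$. Widom~\cite{Wi} replaced the first two stages by operator
identities, which for the Jacobi weight yield two correction terms
defined through a matrix inversion. Bornemann~\cite{Bo} avoided the
third stage when $\beta=2$, but obtained strong convergence of
operators rather than pointwise convergence of correlation functions.

Our proof rests on two observations.
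\begin{itemize}
\item In the angular variable, the scalar kernel $S$ for $\beta=1,4$
  involves only $n+1$ Jacobi functions $f_0,\dots,f_n$, with the
  parameters of table~\ref{tab:par}. Its reproducing property fixes the
  coefficients of the first $n$, so it is the unitary kernel plus a
  term $\lambda(\theta)f_n(\phi)$. The vanishing of $\partial_\theta S$
  on the diagonal then gives $\lambda'$. The symplectic, even
  orthogonal and odd orthogonal cases differ only in the constant
  $\lambda(0)$.
\item The unitary kernel is, up to a negligible term, a Wronskian
  quotient of the single function $f_n$. In the bulk only the amplitude
  of $f_n$ matters. One differential inequality carries this amplitude
  from the edge, where it is given by a power series, to the bulk. The
  same inequality bounds $\lambda$.
\end{itemize}

\begin{table}[htb]
\begin{tabular}{|c|c|c|}
\hline
$\beta$ & $n$ & $(A,B)$\\
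\hline\hline
$1$ & $R-1$ & $(2a+1,\,2b+1)$\\
$2$ & $R$ & $(a,\,b)$\\
$4$ & $2R$ & $(a-1,\,b-1)$\\
\hline
\end{tabular}
\medskip
\caption{Degree and parameters of the Jacobi function $f_n$.}
\label{tab:par}
\end{table}

We quote only the determinant formulas valid for an arbitrary weight,
exact formulas for Jacobi polynomials, and standard properties of
Bessel functions. Every large-degree estimate is proved here. At no
extra cost we include odd $R$ for $\beta=1$, which the proof
in~\cite{Du} excludes, and bulk points that approach an edge.

Several ingredients have a history. The rank-one formula that we
rederive is that of~\cite{AFNM}, where the odd case appears in a longer
form, and the three-term relation~\eqref{eq:tri} is also found there.
Starting from a reproducing property, and continuing analytically in
$a,b$ at finite $R$, are ideas of Widom~\cite{Wi}. The auxiliary point
used for odd $R$ is a form of de Bruijn's bordering of a
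Pfaffian~\cite{dB}; compare~\cite{FM}. The edge limit of $f_n$ is the
Mehler--Heine formula, and the amplitude estimate is the classical
method of Pr\"ufer. We have not found elsewhere the determination of
$\lambda$ from the diagonal, which takes the place of the summation.

\section{Correlation Functions as Determinants}\label{sec:det}

The $m$-level correlation function of $R$ exchangeable random points is
$R!/(R-m)!$ times the joint density of $m$ of them.
For~\eqref{eq:jacobi} we denote it by $I_R^{(m)}$.

Put $\epsilon(t)=\frac12\sgn t$, $\delta_1=1$ and $\delta_4=0$. Given a
scalar function $S(x,y)$, let $Q_2[S]=S$ and, for $\beta=1,4$,
\begin{equation}\label{eq:Q}
  Q_\beta[S](x,y)=
  \begin{pmatrix}
    S(x,y) & -\int_x^yS(x,t)\,dt-\delta_\beta\,\epsilon(x-y)\\
    \partial_xS(x,y) & S(y,x)
  \end{pmatrix}.
\end{equation}
As in~\cite{Du}, $\Det$ is the determinant if $\beta=2$ and the
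quaternion determinant otherwise. The latter is the signed sum over
permutations in which each cycle contributes half the trace of the
product of the blocks along it. We call $S$ a \emph{kernel} for a
random set of points if their correlation functions are
$\Det(Q_\beta[S](x_j,x_k))_{m\times m}$. Under a substitution
$x=\alpha+c\xi$ with $c>0$, a kernel $S$ becomes
$cS(\alpha+c\xi,\alpha+c\eta)$. Indeed, this multiplies~\eqref{eq:Q} by
$c$ and conjugates it by a constant diagonal matrix.

The following general fact underlies all treatments of these ensembles.
In this basis-free form it is due to Tracy and Widom~\cite{TW}; for
arbitrary functions see~\cite[Theorem~1.1, Corollaries 1.3
and~1.5]{Ra}, where it is written with Pfaffians. On a bounded interval
$X$ we write $(\epsilon g)(x)=\int_X\epsilon(x-t)g(t)\,dt$.

\begin{proposition}\label{prop:det}
If $\int_XF_jf_k=\delta_{jk}$, then points with density proportional to
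$\det(F_j(\theta_k))\det(f_j(\theta_k))$ have the kernel
$\sum_jF_j(\theta)f_j(\phi)$, with $\beta=2$.

Next let $N$ be even, and let $G_1,\dots,G_N$ be as in one of the
following cases.
\begin{itemize}
\item $\beta=1$. Here $G_j=\epsilon g_j$ with $g_j\in L^1(X)$, and $N$
  points have density proportional to $\det(g_j(\theta_k))$ on
  $\theta_1<\dots<\theta_N$.
\item $\beta=4$. Here the $G_j$ are absolutely continuous and vanish at
  the ends of $X$, and $N/2$ points have density proportional to
  $\det\bigl(G_j(\theta_k),\,G_j'(\theta_k)\bigr)$.
\end{itemize}
Then the antisymmetric matrix $M_{jk}=\int_XG_j'G_k$ is invertible.
With
\begin{equation}\label{eq:Sgen}
  S(\theta,\phi)=\sum_{j,k}G_j(\theta)(M^{-1})_{jk}G_k'(\phi),
\end{equation}
the points have kernel $S$ if $\beta=1$ and $S/2$ if $\beta=4$.
\end{proposition}

We shall never compute $M^{-1}$. We use only that $M^{-1}M$ is the
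identity and that $M^{-1}$ is antisymmetric, which give
\begin{equation}\label{eq:two}
  \int_XS(\theta,\phi)G_j(\phi)\,d\phi=G_j(\theta),
  \qquad
  \partial_\theta S(\theta,\phi)\big|_{\phi=\theta}=0.
\end{equation}

\section{Universality of the Local Correlations}

Fix $\beta\in\{1,2,4\}$ and $a,b>-1$, and let $R\to\infty$ through all
integers. The two theorems below contain Theorems~3 and~4 of~\cite{Du}.

\begin{theorem}\label{thm:global}
Uniformly on compact subsets of $(-1,1)$,
\[
  R^{-1}I_R^{(1)}(x)\longrightarrow\rho(x)=\frac1{\pi\sqrt{1-x^2}}.
\]
\end{theorem}

To localize at $\cos\alpha$, put $x_j=\cos(\alpha+\pi\xi_j/R)$. The
correlation functions of the $\xi_j$ are
\[
  L_R^{(m)}(\alpha;\xi_1,\dots,\xi_m)
  =I_R^{(m)}(x_1,\dots,x_m)\prod_{j=1}^m\bigl(R\rho(x_j)\bigr)^{-1}.
\]

\begin{theorem}\label{thm:local}
For every $m\ge1$ the following limits hold.
\begin{itemize}
\item Bulk. Let $\alpha\in(0,\pi)$ be fixed or, more generally, depend
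  on $R$ with $R\sin\alpha\to\infty$. Uniformly on compact subsets of
  $\bfR^m$,
  \[
    L_R^{(m)}(\alpha;\xi_1,\dots,\xi_m)\longrightarrow
    \Det\bigl(Q_\beta[\bar S_\beta](\xi_j,\xi_k)\bigr)_{m\times m},
  \]
  where
  \[
    \bar S_1(\xi,\eta)=\bar S_2(\xi,\eta)
    =\frac{\sin\pi(\xi-\eta)}{\pi(\xi-\eta)},\qquad
    \bar S_4(\xi,\eta)=\bar S_2(2\xi,2\eta).
  \]
  In particular the local level density is $1$.
\item Hard edge $+1$. Uniformly on compact subsets of $(0,\infty)^m$,
  \[
    L_R^{(m)}(0;\xi_1,\dots,\xi_m)\longrightarrow
    \Det\bigl(Q_\beta[\hat S_\beta](\xi_j,\xi_k)\bigr)_{m\times m},
  \]
  where $\hat S_2=\hat K^{(a)}$ and
  \begin{align*}
    \hat K^{(a)}(\xi,\eta)&=\frac{\pi\sqrt{\xi\eta}}{\xi^2-\eta^2}
      \bigl[\xi J_{a+1}(\pi\xi)J_a(\pi\eta)
      -\eta J_a(\pi\xi)J_{a+1}(\pi\eta)\bigr],\\
    \hat S_1(\xi,\eta)&=\sqrt{\xi/\eta}\,\hat K^{(2a+1)}(\xi,\eta)
      +\frac\pi2J_{2a+1}(\pi\eta)\int_{\pi\xi}^\infty J_{2a+1},\\
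    \hat S_4(\xi,\eta)&=\sqrt{\xi/\eta}\,\hat K^{(a-1)}(2\xi,2\eta)
      -\frac\pi2J_{a-1}(2\pi\eta)\int_0^{2\pi\xi}J_{a-1}.
  \end{align*}
  The level densities $\hat\rho_\beta^{(a)}(\xi)=\hat S_\beta(\xi,\xi)$,
  defined by continuity, are
  \begin{align*}
    \hat\rho_2^{(a)}(\xi)&=\frac{\pi^2\xi}2
      \bigl[J_a(\pi\xi)^2-J_{a-1}(\pi\xi)J_{a+1}(\pi\xi)\bigr],\\
    \hat\rho_1^{(a)}(\xi)&=\hat\rho_2^{(2a+1)}(\xi)
      +\frac\pi2J_{2a+1}(\pi\xi)\int_{\pi\xi}^\infty J_{2a+1},\\
    \hat\rho_4^{(a)}(\xi)&=\hat\rho_2^{(a)}(2\xi)
      -\frac\pi2J_{a-1}(2\pi\xi)\int_0^{2\pi\xi}J_{a+1}.
  \end{align*}
\end{itemize}
For $a\le0$ the integral in $\hat S_4$ stands for its analytic
continuation in $a$,
\begin{equation}\label{eq:cont}
  \int_0^uJ_{a-1}=2J_a(u)+\int_0^uJ_{a+1}.
\end{equation}
\end{theorem}

\begin{rem}
The reflection $x\mapsto-x$ exchanges $a$ and $b$
in~\eqref{eq:jacobi}, so the theorem also describes the edge $-1$.
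\end{rem}

\begin{rem}
In the bulk $\rho(x_j)/\rho(\cos\alpha)\to1$, so our normalization is
equivalent to that of~\cite{Du}. The factor $(R/\pi)^{-m}$ in the edge
statement there must be applied to the correlation function of the
angles, and then gives exactly $L_R^{(m)}$. The factor $2$
in~\eqref{eq:cont} is missing from the corresponding formula in the
arXiv version of~\cite{Du}.
\end{rem}

\section{Proofs}

We first find the kernels for finite $R$, and then take all the limits
in a single computation.

\subsection{Preliminary formulas}

For $A,B>-1$ let $p_k$ be the orthonormal polynomials, with positive
leading coefficients, for the weight $(1-x)^A(1+x)^B$. With
$x=\cos\theta$ and $0<\theta<\pi$, set
\[
  f_k(\theta)=(1-x)^{A/2}(1+x)^{B/2}p_k(x),\qquad
  F_k(\theta)=f_k(\theta)\sin\theta.
\]
The $f_k$ are integrable, the $F_k$ vanish at $0$ and $\pi$, and
\begin{equation}\label{eq:biorth}
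  \int_0^\pi F_jf_k\,d\theta=\delta_{jk}.
\end{equation}
Let $r_k$ be the leading coefficient of $p_{k-1}$ divided by that of
$p_k$, with $r_0=0$, and put
\[
  \nu_k=k+\tfrac12(A+B+1),\qquad c_k=(\nu_k-\tfrac12)r_k,\qquad
  \mu_k=\int_0^\pi f_k .
\]

We use the hypergeometric series, the norm and the leading coefficient
of the Jacobi polynomials~\cite[Chapter~IV]{Sz}. For $k\ge4$ they give
\begin{gather}
  f_k(\theta)=N_k\sin^A\frac\theta2\,\cos^B\frac\theta2\,
  \sum_{j=0}^k\frac{(-k)_j(k+A+B+1)_j}{j!\,\Gamma(A+j+1)}
  \sin^{2j}\frac\theta2,\label{eq:series}\\
  N_k=\left(\frac{\nu_k\Gamma(k+A+1)\Gamma(k+A+B+1)}
  {k!\,\Gamma(k+B+1)}\right)^{1/2}\sim k^{A+1/2},\notag\\
  c_k=\left(\frac{k(k+A)(k+B)(k+A+B)}{(2k+A+B)^2-1}\right)^{1/2}
  \sim\frac k2.\notag
\end{gather}
Replacing $\theta$ by $\pi-\theta$ exchanges $A$ and $B$ and multiplies
$f_k$ by $(-1)^k$. The function $y=f_k\sqrt{\sin\theta}$
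satisfies~\cite[(4.24.2)]{Sz}
\begin{equation}\label{eq:ode}
  y''+\nu_k^2y=Vy,\qquad
  V=\frac{A^2-1/4}{4\sin^2(\theta/2)}+\frac{B^2-1/4}{4\cos^2(\theta/2)}.
\end{equation}
For $k\ge4$ these formulas define $f_k$ and $c_k$ as real-analytic
functions of $A,B>-2$, and~\eqref{eq:ode} holds throughout that range.

Besides the power series of $J_A$, we use~\cite[Chapter~10]{DLMF}
\begin{gather}
  uJ_A'=AJ_A-uJ_{A+1}=uJ_{A-1}-AJ_A,\label{eq:rec}\\
  \int_0^\infty J_A=1\quad(A>-1),\label{eq:one}\\
  g(u)^2+g'(u)^2\to\frac2\pi\quad(u\to\infty),
  \qquad\text{where }g(u)=\sqrt u\,J_A(u).\label{eq:amp}
\end{gather}

Finally we fix the meaning of integrals from $0$. Let
$e_A(t)=(t/2)^A/\Gamma(A+1)$. Both $h=f_k$ and $h=J_A$ have the form
$ce_A(t)+O(t^{A+2})$ near $0$, with $c=N_k$ and $c=1$ respectively. We
set
\begin{equation}\label{eq:fp}
  \int_0^\theta h=2c\,e_{A+1}(\theta)+\int_0^\theta(h-ce_A).
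\end{equation}
This is the ordinary integral if $A>-1$, and it is analytic for
$A,B>-2$. It agrees with~\eqref{eq:cont}, because
$2J_a'=J_{a-1}-J_{a+1}$ proves~\eqref{eq:cont} for $a>0$ and both sides
are analytic in $a$.

\subsection{The Unitary Jacobi Kernel}

For $A,B>-1$ let
\[
  K_n(\theta,\phi)=\sum_{k=0}^{n-1}F_k(\theta)f_k(\phi).
\]
When $\beta=2$, Vandermonde's determinant and
proposition~\ref{prop:det} show that $K_n$, with the parameters of
table~\ref{tab:par}, is a kernel for the angles $\theta_j=\arccos x_j$.

\begin{lemma}\label{lem:unitary}
For $A,B>-1$,
\begin{gather}
  F_k'=c_{k+1}f_{k+1}-c_kf_{k-1},\label{eq:tri}\\
  \partial_\theta K_n(\theta,\phi)\big|_{\phi=\theta}
  =c_nf_{n-1}(\theta)f_n(\theta),\label{eq:diag}
\end{gather}
and, for $n\ge1$,
\begin{equation}\label{eq:wr}
  K_n(\theta,\phi)=\frac{\sin\theta}{2\nu_n}\,
  \frac{F_n'(\theta)f_n(\phi)-f_n(\theta)F_n'(\phi)}
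       {\cos\theta-\cos\phi}
  -\frac{2\nu_n+1}{4\nu_n}F_n(\theta)f_n(\phi).
\end{equation}
\end{lemma}

\begin{proof}
Differentiation shows that $F_k'$ is $(1-x)^{A/2}(1+x)^{B/2}$ times
\[
  (x^2-1)p_k'(x)+\tfrac12\bigl((A+B+2)x+A-B\bigr)p_k(x).
\]
So $F_k'$ is a combination of $f_0,\dots,f_{k+1}$, in which $f_{k+1}$
has coefficient $c_{k+1}$. The coefficient of $f_j$ is
$\int_0^\pi F_jF_k'$, which is antisymmetric in $j,k$. This
proves~\eqref{eq:tri}, and $\sum_{k<n}F_k'f_k$ then telescopes
to~\eqref{eq:diag}. The Christoffel--Darboux formula reads
\[
  K_n(\theta,\phi)=r_n\sin\theta\,
  \frac{f_n(\theta)f_{n-1}(\phi)-f_{n-1}(\theta)f_n(\phi)}
       {\cos\theta-\cos\phi}.
\]
By~\eqref{eq:tri}, the first term on the right of~\eqref{eq:wr} is
therefore
$\bigl((\nu_n+\frac12)K_{n+1}+(\nu_n-\frac12)K_n\bigr)/(2\nu_n)$, which
proves~\eqref{eq:wr}.
\end{proof}

For $n\ge4$ we use~\eqref{eq:wr} to define $K_n$ for all $A,B>-2$.

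\subsection{The Orthogonal and Symplectic Jacobi Kernels}

\begin{proposition}\label{prop:rank}
Let $\beta\in\{1,4\}$, $a,b>-1$ and $R\ge6$. With $n,A,B$ as in
table~\ref{tab:par}, put
\begin{equation}\label{eq:rank}
  S(\theta,\phi)=K_n(\theta,\phi)+\lambda(\theta)f_n(\phi),\qquad
  \lambda(\theta)=\kappa-c_n\int_0^\theta f_{n-1},
\end{equation}
where
\[
  \kappa=\begin{cases}
    0,&\beta=4,\\
    c_n\mu_{n-1}/2,&\beta=1,\ R\text{ even},\\
    1/\mu_n,&\beta=1,\ R\text{ odd}.
  \end{cases}
\]
Then the angles have kernel $S$ if $\beta=1$ and $S/2$ if $\beta=4$.
\end{proposition}

\begin{proof}
Assume first that $A,B>-1$. This is automatic if $\beta=1$, and means
$a,b>0$ if $\beta=4$. We apply proposition~\ref{prop:det} as follows.
\begin{itemize}
\item If $\beta=4$, then $F_k=w^{1/2}p_k$. By the confluent Vandermonde
  determinant we may take $X=(0,\pi)$, with $F_0,\dots,F_{n-1}$ as the
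  $G_j$.
\item If $\beta=1$, then $f_k=wp_k\sin\theta$. For even $R$ we take
  $X=(0,\pi)$, with $f_0,\dots,f_n$ as the $g_j$.
\item If $\beta=1$ and $R$ is odd, we take $X=(0,\pi+1)$, extend the
  $f_k$ and $F_k$ by zero, and add to $f_0,\dots,f_n$ the indicator
  $\chi$ of $(\pi,\pi+1)$. The determinant vanishes unless exactly one
  of the $R+1$ points exceeds $\pi$, and then it reduces to
  $\det(f_j(\theta_k))$ in the other $R$. So the points in $(0,\pi)$
  form our ensemble.
\end{itemize}

Let $S$ be the function~\eqref{eq:Sgen}. In every case the $G_j'$ lie,
on $(0,\pi)$, in the span of $f_0,\dots,f_n$, and the span of the $G_j$
contains $F_0,\dots,F_{n-1}$. This follows from~\eqref{eq:tri} and, when
$\beta=1$, from $F_k=\epsilon F_k'$. Hence $S(\theta,\cdot)$ is a
combination of $f_0,\dots,f_n$ on $(0,\pi)$. By~\eqref{eq:biorth} and
the first identity in~\eqref{eq:two}, the coefficient of $f_k$ is
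$F_k(\theta)$ for $k<n$. Thus
\[
  S(\theta,\phi)=K_n(\theta,\phi)+\lambda(\theta)f_n(\phi),
\]
where $\lambda$ is some combination of the $G_j$. By~\eqref{eq:diag},
the second identity in~\eqref{eq:two} says that
$(c_nf_{n-1}+\lambda')f_n=0$. As $f_n$ has finitely many zeros,
$\lambda'=-c_nf_{n-1}$.

It remains to find $\kappa=\lambda(0)$. Note that $K_n(\theta,\cdot)=0$
for $\theta=0,\pi$. If $\beta=4$, every $G_j$ vanishes at $0$, so
$\kappa=0$. If $\beta=1$ and $R$ is even, then $G_j(0)=-G_j(\pi)$, so
$\lambda(0)=-\lambda(\pi)$ and $2\kappa=c_n\mu_{n-1}$. If $\beta=1$ and
$R$ is odd, apply~\eqref{eq:two} to $\epsilon\chi$. This function equals
$-\frac12$ on $[0,\pi]$ and has mean zero on $(\pi,\pi+1)$, where
$S(0,\cdot)$ is constant. Hence $\int_0^\pi S(0,\phi)\,d\phi=1$, that
is, $\kappa\mu_n=1$.

Finally let $\beta=4$ and $a,b>-1$. At fixed angles, the correlation
functions are real-analytic in $(a,b)$, as their defining integrals
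show. The function~\eqref{eq:rank} is real-analytic in
$(\theta,\phi,a,b)$, since the singularity of~\eqref{eq:wr} at
$\theta=\phi$ is removable. The asserted identities hold for $a,b>0$,
and therefore for all $a,b>-1$.
\end{proof}

\subsection{Asymptotics of the Jacobi Functions}

We say that functions converge \emph{smoothly} if they converge, with
all their derivatives, uniformly on compact sets.

\begin{lemma}\label{lem:asym}
Fix $A,B>-2$ and let $k\to\infty$.
\begin{enumerate}
\item[(i)] Smoothly in $u>0$,
  \[
    k^{-1/2}f_k(u/k)\to J_A(u),\qquad
    k^{1/2}\int_0^{u/k}f_k\to\int_0^uJ_A.
  \]
\item[(ii)] If $\alpha=\alpha_k\in(0,\pi)$ and $k\sin\alpha\to\infty$,
  there are real numbers $\gamma_k$ such that, smoothly in $u\in\bfR$,
  \[
    \sqrt{\sin\alpha}\,f_k(\alpha+u/k)
    -\sqrt{2/\pi}\,\cos(u+\gamma_k)\to0.
  \]
\item[(iii)] $\int_0^\theta f_k=O(k^{-1/2})$ uniformly for
  $1/k\le\theta\le\pi-1/k$. If $A,B>-1$, then $\mu_k\sim2k^{-1/2}$
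  along even $k$.
\end{enumerate}
\end{lemma}

\begin{proof}
(i) Put $\theta=u/k$ in~\eqref{eq:series}, with $u$ in a fixed complex
disc about $0$. The $j$th term of the sum is bounded by
$C^j/(j!\,|\Gamma(A+j+1)|)$ and tends to
$(-1)^j(u/2)^{2j}/(j!\,\Gamma(A+j+1))$. So the even holomorphic
functions $u^{-A}k^{-1/2}f_k(u/k)$ tend to $u^{-A}J_A(u)$ uniformly on
the disc. This gives the first limit. It also gives the second, since
after rescaling the integrand in~\eqref{eq:fp} is $O(u^{A+2})$
uniformly in $k$, and $N_k\sim k^{A+1/2}$.

(ii) Write $\nu=\nu_k$, $y=f_k\sqrt{\sin\theta}$ and
\[
  z=(y-iy'/\nu)e^{-i\nu\theta},\qquad\text{so that}\qquad
  y=\Re(ze^{i\nu\theta}).
\]
The function $z$ has no zeros, because $y$ is a nonzero solution
of~\eqref{eq:ode}. That equation gives $z'=-iVye^{-i\nu\theta}/\nu$, so
$|z'|\le|V||z|/\nu$. Now $V=O(\sin^{-2}\theta)$. Hence on
$X_T=[T/k,\pi-T/k]$, for $1\le T\le k$,
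\begin{equation}\label{eq:key}
  \int_{X_T}\frac{|z'|}{|z|}\,d\theta
  =O\bigl(k^{-1}\cot(T/k)\bigr)=O(1/T),
\end{equation}
with constants depending only on $A,B$. For fixed $T$, part~(i) gives
$|z(T/k)|^2\to g(T)^2+g'(T)^2$. Moreover $\alpha\in X_T$ for large $k$,
so $|z(\alpha)|=|z(T/k)|e^{O(1/T)}$. Letting $k\to\infty$ and then
$T\to\infty$, we get $|z(\alpha)|^2\to2/\pi$ from~\eqref{eq:amp}.

The function $y_k(u)=y(\alpha+u/k)$ therefore satisfies
$y_k(0)^2+y_k'(0)^2\to2/\pi$. It solves $y_k''+q_ky_k=0$, where
$q_k(u)=(\nu^2-V(\alpha+u/k))/k^2$. Since $k\sin\alpha\to\infty$ and
$V^{(j)}=O(\sin^{-2-j}\theta)$, both $\sin(\alpha+u/k)/\sin\alpha$ and
$q_k$ tend smoothly to $1$. Continuous dependence of solutions on
coefficients and initial data now gives~(ii).

(iii) By~\eqref{eq:key} with $T=1$, the supremum of $|z|$ and the total
variation of $z$ on $X_1$ are bounded uniformly in $k$. On $X_T$ the
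function $(\sin\theta)^{-1/2}$ is $O(\sqrt{k/T})$ and is monotone on
each half. So $z/\sqrt{\sin\theta}$ has supremum and variation
$O(\sqrt{k/T})$ there. One integration by parts yields
\begin{equation}\label{eq:tail}
  \int_{T/k}^\theta f_k
  =\Re\int_{T/k}^\theta\frac{z(t)}{\sqrt{\sin t}}\,e^{i\nu t}\,dt
  =O\bigl((kT)^{-1/2}\bigr),\qquad\theta\in X_T.
\end{equation}
The case $T=1$, with~(i), is the first claim. For the second, use~(i)
at both ends of $(0,\pi)$ and~\eqref{eq:tail} between them. For even
$k$ and fixed $T$ this gives
\[
  k^{1/2}\mu_k=\int_0^TJ_A+\int_0^TJ_B+o(1)+O(T^{-1/2}).
\]
Let $k\to\infty$, then $T\to\infty$, and apply~\eqref{eq:one}.
\end{proof}

\subsection{Asymptotics of the Kernels}

We now prove theorems~\ref{thm:global} and~\ref{thm:local}. Take
$n,A,B$ from table~\ref{tab:par}. Let $S$ be given by~\eqref{eq:rank}
if $\beta=1,4$, and let $S=K_n$ if $\beta=2$. Put $\theta=\alpha+u/n$
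and $\phi=\alpha+v/n$, and define
\[
\begin{array}{llll}
  s=\sin\alpha,&\sigma(u)=1,&Y(u)=\sqrt{2/\pi}\,\cos(u+\gamma)
    &\text{in the bulk},\\[2pt]
  s=1/n,&\sigma(u)=u,&Y(u)=J_A(u)&\text{at the edge }(\alpha=0).
\end{array}
\]
In the bulk we pass to a subsequence along which $\gamma_n\to\gamma$
modulo $2\pi$. This loses nothing, as the limit will not depend on
$\gamma$. By lemma~\ref{lem:asym} and elementary trigonometry, in both
regimes we have the smooth limits
\[
  \sqrt s\,f_n(\theta)\to Y(u),\qquad
  \frac{\sin\theta}s\to\sigma(u),\qquad
  \frac{n(\cos\theta-\cos\phi)}{s(v-u)}
  \to\sigma\Bigl(\frac{u+v}2\Bigr).
\]
Consequently $F_n(\theta)/\sqrt s\to(\sigma Y)(u)$ and
$F_n'(\theta)/(n\sqrt s)\to(\sigma Y)'(u)$.

\emph{The unitary term.} Insert these limits in~\eqref{eq:wr}, whose
last term stays bounded with all its derivatives in $u,v$. We obtain
\begin{equation}\label{eq:Klim}
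  \frac1nK_n(\theta,\phi)\to K_\infty(u,v)
  =\frac{\sigma(u)}{2\sigma(\frac{u+v}2)}\,
  \frac{(\sigma Y)'(u)Y(v)-Y(u)(\sigma Y)'(v)}{v-u}.
\end{equation}
The convergence is smooth across the diagonal as well, because
$H(u,v)/(v-u)=\int_0^1(\partial_2H)(u,u+t(v-u))\,dt$ whenever $H$
vanishes on the diagonal. In the bulk~\eqref{eq:Klim} is
\[
  K_\infty(u,v)=\frac{\sin(u-v)}{\pi(u-v)}.
\]
At the edge $(uJ_A)'=(A+1)J_A-uJ_{A+1}$ by~\eqref{eq:rec}, so
\[
  K_\infty(u,v)=u\,
  \frac{uJ_{A+1}(u)J_A(v)-vJ_A(u)J_{A+1}(v)}{u^2-v^2},
\]
that is,
$\pi K_\infty(\pi\xi,\pi\eta)=\sqrt{\xi/\eta}\,\hat K^{(A)}(\xi,\eta)$.

\emph{The rank-one term.} For $\beta=1,4$ write
\begin{equation}\label{eq:corr}
  \frac1n\lambda(\theta)f_n(\phi)
  =\frac1{\sqrt{ns}}\cdot\frac{\lambda(\theta)}{\sqrt n}
   \cdot\sqrt s\,f_n(\phi).
\end{equation}
Only even indices of $\mu$ occur in $\kappa$. So
lemma~\ref{lem:asym}(iii) and $c_n\sim n/2$ give
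$\kappa/\sqrt n\to\delta_\beta/2$ in all three cases.

In the bulk, $\lambda(\theta)/\sqrt n$ is bounded by
lemma~\ref{lem:asym}(iii). Its $u$-derivative
$-c_nn^{-3/2}f_{n-1}(\theta)$ is bounded by lemma~\ref{lem:asym}(ii).
Since $ns\to\infty$, the term~\eqref{eq:corr} and its $u$-derivative
tend to $0$ locally uniformly. At the edge $ns=1$, and by
lemma~\ref{lem:asym}(i) the term~\eqref{eq:corr} tends smoothly to
\[
  \frac12\Bigl(\delta_\beta-\int_0^uJ_A\Bigr)J_A(v).
\]
For $\beta=1$ the bracket equals $\int_u^\infty J_A$, by~\eqref{eq:one}.

\emph{The correlations.} By the scaling rule of section~\ref{sec:det},
the $\xi_j$ have kernel $\frac\pi RS$ if $\beta=1,2$ and
$\frac\pi{2R}S$ if $\beta=4$. In each case this is $(\pi+o(1))S/n$,
evaluated at $(u,v)=\frac nR(\pi\xi,\pi\eta)$. Here $n/R\to1$ for
$\beta=1,2$, and $n/R=2$ for $\beta=4$. Adding the two terms above, we
find that the kernel tends to $\bar S_\beta$ in the bulk. At the edge it
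tends to $\hat S_1$, $\sqrt{\xi/\eta}\,\hat S_2$ or $\hat S_4$, and for
$\beta=2$ the factor $\sqrt{\xi/\eta}$ cancels in every determinant.
The kernel and its $\xi$-derivative converge locally uniformly, hence
so do all entries of~\eqref{eq:Q}. As $\Det$ is a polynomial in these
entries, both limits in theorem~\ref{thm:local} follow.

\emph{The densities.} L'H\^opital's rule and~\eqref{eq:rec} give
$K_\infty(u,u)=\frac u2(J_A^2-J_{A-1}J_{A+1})(u)$ at the edge. This
yields $\hat\rho_2^{(a)}$ and $\hat\rho_1^{(a)}$. The relation
$u(J_{A-1}+J_{A+1})=2AJ_A$, used with $A=a$ and $A=a-1$, gives
\[
  \hat\rho_2^{(a-1)}(\xi)-\hat\rho_2^{(a)}(\xi)
  =\pi J_{a-1}(\pi\xi)J_a(\pi\xi),
\]
which together with~\eqref{eq:cont} yields $\hat\rho_4^{(a)}$. This
completes the proof of theorem~\ref{thm:local}.

Lastly, $I_R^{(1)}(x)/(R\rho(x))=L_R^{(1)}(\arccos x;0)$. By the bulk
limit this tends to $1$ along every sequence $x=x_R$ in a compact
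subset of $(-1,1)$, which proves theorem~\ref{thm:global}.\qed

\end{document}
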